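# The power-controlled adaptive capacity region of fading multiple-access channels with individual or hierarchical CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sreekumar, Dey and Pillai found optimal outage-free rates for a fading Gaussian multiple-access channel (MAC) in which each transmitter knows its own gain and the power laws are prescribed. They left the optimal power control for non-identical users to numerical search. We solve the joint rate and power problem for any number of users, any positive weights and arbitrary fading laws. The answer is the Tse–Hanly formula with the maximum and the expectation interchanged. More generally, we give exact formulas and optimal strategies, with and without power control, for every hierarchical pattern of channel state information (CSI). For unrestricted patterns, we show that the sum-capacity is NP-hard to approximate within $N^{1-\varepsilon}$.

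## 1. Model and previous results

We use the model of [1]. The channel is $Y=\sum_{i=1}^N H_iX_i+Z$, with unit-variance Gaussian noise, block fading and full receiver CSI. Put
$$G_i=H_i^2,\qquad f(q)=\tfrac12\ln(1+q),\qquad f'(z)=\frac1{2(1+z)}.$$
We assume only that $\Pr(G_i>0)>0$ and $\mathbb E\ln(1+G_i)<\infty$.

A *strategy* gives user $i$ a finite power $P_i\ge0$ and a rate $R_i\ge0$. Both are measurable functions of that user's observation, which includes $G_i$. Write $Q_i=G_iP_i$. The strategy is *outage-free* if, almost surely,
$$\sum_{i\in S}R_i\le f\Big(\sum_{i\in S}Q_i\Big)\qquad\text{for all }S\subseteq\{1,\dots,N\}.\tag{1}$$
Requiring (1) in every state gives the same results (Remark 1).

The *power-controlled adaptive capacity region* $\mathcal C(\bar P)$ is the closure of the set of vectors $\mathbb ER$ of outage-free strategies with $\mathbb EP_i\le\bar P_i$. Let $C(w,\bar P)=\sup_{r\in\mathcal C(\bar P)}w\cdot r$. Throughout, $w,\bar P\in(0,\infty)^N$. *Individual CSI* means that the gains are independent and user $i$ observes only $G_i$.

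The best previous results known to me are these.

* **Full CSI.** Tse and Hanly [2] solved this case using the marginal utilities $u_i(z)=w_if'(z)-\lambda_i/G_i$. In dual form, their result is
$$C(w,\bar P)=\min_{\lambda>0}\Big\{\lambda\cdot\bar P+\int_0^\infty \mathbb E\max_i u_i(z)^+\,dz\Big\}.\tag{2}$$
* **Individual CSI, prescribed powers.** Hwang, Malkin, El Gamal and Cioffi [3] introduced the model. The main theorems of [1] give the sum-capacity for $N$ users and the weighted sum-capacity for two users, by a quantile coupling. That paper notes that the latter extends to more users. It also treats two users with quantized knowledge of each other's link.
* **Individual CSI, power control.** Pillai, Dey, Deshpande and Iyer [4] found the sum-capacity for identically distributed gains, and bounds otherwise. For finitely many states, [1, §V] gives a convex program with one variable per state. It states that no closed form is available except for identical statistics.
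* **Related problems.** Symmetric models with extra CSI are treated in [4, 5]. Minimum power for prescribed rates is treated in [6].

## 2. New results

### 2.1 Individual CSI

For arbitrary discrete, continuous or mixed fading laws, we prove
$$\boxed{\,C(w,\bar P)=\min_{\lambda>0}\Big\{\lambda\cdot\bar P+\int_0^\infty\max_i\ \mathbb E\Big(\frac{w_i}{2(1+z)}-\frac{\lambda_i}{G_i}\Big)^{\!+}dz\Big\}.}\tag{3}$$
Here $\lambda_i/0=\infty$. As in (2), only a convex minimization over $N$ power prices remains. Formula (3) is a special case of Theorem 1 below.

### 2.2 Hierarchical CSI

Take a finite rooted tree with root $o$ whose leaves are the users. Write $c\prec v$ when $c$ is a child of $v$. Each node $v$ carries a random element $\xi_v$. Let $\xi_{[v]}$ be the tuple of elements on the path from $o$ to $v$, inclusive.

The elements are generated from the root downward. Given everything generated earlier, $\xi_v$ is drawn from a probability kernel that depends only on the elements at its proper ancestors. User $i$ observes $\xi_{[i]}$, which determines $G_i$. We write $\mathbb E_v$ for integration over $\xi_v$ against its kernel.

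This includes the following cases.

* **Individual CSI:** a star with constant $\xi_o$ and $\xi_i=G_i$.
* **Full CSI:** a star with $\xi_o=(G_1,\dots,G_N)$.
* **Common side information**, given which the gains are independent. This contains the two-user model of [1, §VI].
* **Sequential CSI**, where user $k$ knows $G_1,\dots,G_k$. Take a path $v_1,\dots,v_N$ with $\xi_{v_k}=G_k$, and attach leaf $k$ to $v_k$.

For $\lambda\in(0,\infty)^N$ and $s\ge0$, define from the leaves upward
$$U_i(s)=\Big(w_is-\frac{\lambda_i}{G_i}\Big)^{+},\qquad \bar U_v=\mathbb E_vU_v,\qquad U_v=\max_{c\prec v}\bar U_c .\tag{4}$$
Put
$$D(\lambda)=\int_0^\infty\bar U_o(f'(z))\,dz,\qquad \zeta_i=\Big(\frac{w_iG_i}{2\lambda_i}-1\Big)^+.$$
Note that $u_i(z)>0$ exactly when $z<\zeta_i$. Since $\bar U_o\le\sum_i\mathbb EU_i$, we have $D(\lambda)\le\sum_iw_i\mathbb Ef(\zeta_i)<\infty$.

A *greedy strategy at $\lambda$* is defined as follows. At each internal node $v$, choose measurable shares $b_c(z,\xi_{[v]})\ge0$ with $\sum_{c\prec v}b_c=1$, supported on the children that maximize $\bar U_c(f'(z))$. Put $\theta_o=1$ and $\theta_c=b_c\theta_v$. User $i$ uses
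$$Q_i=\int_0^{\zeta_i}\theta_i(z)\,dz,\qquad R_i=\int_0^{\zeta_i}\frac{\theta_i(z)}{2(1+z)}\,dz,\tag{5}$$
with $P_i=Q_i/G_i$, and $P_i=0$ if $G_i=0$. The only freedom is in how ties are shared.

**Theorem 1 (power control).** For every hierarchical CSI structure:

(a) We have
$$C(w,\bar P)=\min_{\lambda>0}\{\lambda\cdot\bar P+D(\lambda)\}.$$
Moreover, $\mathcal C(\bar P)=\{r\ge0:\ w\cdot r\le C(w,\bar P)\text{ for all }w>0\}$, and every point of this region is attained.

(b) Every greedy strategy is outage-free, and it is optimal if $\mathbb EP=\bar P$. For every minimizer $\lambda$ in (a), some greedy strategy at $\lambda$ has $\mathbb EP=\bar P$.

With individual CSI the functions $\theta_i$ are deterministic. Each interference level $z$ is reserved in advance for the user with the largest *expected* utility. That user occupies the level whenever its realized utility is positive.

Next suppose that the received powers $Q_i$ are prescribed functions of $\xi_{[i]}$, with $\mathbb Ef(Q_i)<\infty$. Let $|\cdot|$ denote Lebesgue measure. Define nonincreasing functions on $[0,\infty)$ by
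$$\begin{gathered}T_i(z)=w_i\mathbf 1\{z<Q_i\},\qquad \bar T_v=\mathbb E_vT_v,\\ q_c(t)=|\{z:\bar T_c(z)>t\}|,\qquad T_v(z)=\Big|\Big\{t>0:\sum_{c\prec v}q_c(t)>z\Big\}\Big|.\end{gathered}$$

**Theorem 2 (prescribed powers).** For every hierarchical CSI structure, the maximum of $w\cdot\mathbb ER$ over outage-free rates is
$$\int_0^\infty f'(z)\bar T_o(z)\,dz.$$
It is attained by the explicit rates (13).

With individual CSI this value is $\int_0^\infty f\big(\sum_iq_i(t)\big)dt$, which recovers the sum-capacity and weighted sum-capacity theorems of [1].

Finally, [1] suggests that its method extends to every CSI pattern in which each user knows whatever the others know about its link. The next theorem shows that no such extension can run in time polynomial in $N$, unless P = NP.

Given a graph $\Gamma$ on $N\ge2$ users, let each user know its own gain and those of its neighbours. Let $p=N^{-2}$, and let the gains be independent, equal to $N$ with probability $p$ and to $0$ otherwise. Let $C_{\rm fix}$ be the sum-capacity with $P_i\equiv1$, and $C_{\rm pc}$ the sum-capacity with $\bar P_i=p$.

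**Theorem 3 (general CSI).** With $\chi_f$ the fractional chromatic number,
$$\tfrac12\,p f(N)\chi_f(\Gamma)\le C_{\rm fix}\le C_{\rm pc}\le5\,p f(N)\chi_f(\Gamma).$$
For every fixed $\varepsilon>0$, it is NP-hard, given $\Gamma$, to approximate either capacity within a factor $N^{1-\varepsilon}$.

Allocating interference levels by marginal utility is the idea of [2], and Theorem 2 builds on the quantile coupling of [1]. The main new step is a converse that carries convex envelopes of an arbitrary strategy up the tree.

## 3. Envelopes of outage-free strategies

For $s>0$ let
$$f^*(s)=\sup_{q\ge0}\,[f(q)-sq]=\int_0^\infty(f'(z)-s)^+dz.\tag{6}$$

**Lemma 1.** Nonnegative numbers $R_i,Q_i$ satisfy (1) if and only if
$$\sum_i(R_i-sQ_i)^+\le f^*(s)\quad\text{for all }s>0.$$

*Proof.* We have $f(q)=\min_{s>0}[f^*(s)+sq]$, with the minimum at $s=f'(q)$. So (1) says that $\sum_{i\in S}(R_i-sQ_i)\le f^*(s)$ for all $S$ and $s$. Maximize over $S$. ∎

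Given nonnegative functions $A_i$ of $\xi_{[i]}$, define their *envelopes* from the leaves upward:
$$\hat A_v=\operatorname*{ess\,sup}_{\xi_v}A_v,\qquad A_v=\sum_{c\prec v}\hat A_c .$$
The essential supremum is taken under the kernel of $\xi_v$. It is measurable, jointly in any extra parameter, because $\hat A_v>t$ exactly when $\mathbb E_v\mathbf 1\{A_v>t\}>0$. The function $\hat A_v$ does not depend on $\xi_v$, and $A_v\le\hat A_v$ almost surely.

**Lemma 2.** If $\sum_iA_i\le m$ almost surely, for a constant $m$, then $\hat A_o\le m$.

*Proof.* Delete the nodes one at a time, children before parents. We maintain a sum that is at most $m$ almost surely, starting with $\sum_iA_i$.

When $v$ is about to be deleted, the terms coming from its subtree add up to $A_v$. No other term depends on $\xi_v$. Given the elements at all other remaining nodes, $\xi_v$ is distributed according to its kernel. By Fubini's theorem, the bound still holds almost surely when $A_v$ is replaced by $\hat A_v$. After the root is deleted, the sum is $\hat A_o$. ∎

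Let $\Phi$ be the class of convex nonincreasing functions $(0,\infty)\to[0,\infty)$ that vanish on $[\frac12,\infty)$. It contains $f^*$.

**Lemma 3.** For an outage-free strategy, put $\phi_i(s)=(R_i-sQ_i)^+$, and form the envelopes $\phi_v(s),\hat\phi_v(s)$ for each $s$. Then $\hat\phi_o\le f^*$. Almost surely, all these functions belong to $\Phi$ and satisfy $\phi_v\le\hat\phi_v$ on $(0,\infty)$.

*Proof.* Lemmas 1 and 2 give $\hat\phi_o\le f^*$. Sums and essential suprema preserve convexity and monotonicity in $s$.

Almost surely, $\phi_v(s)\le\hat\phi_v(s)$ for all $v$ and all rational $s$. Since $\hat\phi_c\le\phi_v$ for $c\prec v$, all the functions are then at most $f^*$ at rational points. By monotonicity they are finite and vanish on $[\frac12,\infty)$. Finite convex functions on $(0,\infty)$ are continuous, so the inequalities extend to all $s$. ∎

**Remark 1 (null sets).** Let user $i$ reset its rate to zero unless $\phi_v(s)\le\hat\phi_v(s)$ for all rational $s$ and all $v$ on its path. It can check this from $\xi_{[i]}$, and the reset has probability zero. By induction up the tree, in every state the modified terms $(R_i-sQ_i)^+$ below $v$ sum to at most $\hat\phi_v(s)$, for rational $s$. By continuity and Lemma 1, (1) then holds in every state.

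**Remark 2 (correlated fading).** Suppose that user $i$ knows only $G_i$, but the gains are dependent. Formula (3) and Theorem 2 still hold if the product of the marginals is absolutely continuous with respect to the joint law, for example if the joint density is positive. Indeed, average rates and powers depend only on the marginals. A strategy that is outage-free for the joint law is outage-free for the product law, and Remark 1 gives the other direction.

## 4. Proof of Theorem 1

### 4.1 Converse

Let $\phi\in\Phi$, and let $U:[0,\infty)\to[0,\infty)$ be convex with $U(0)=0$. There are unique nonnegative measures $\mu_\phi$ on $(0,\infty)$ and $\nu_U$ on $[0,\infty)$ such that
$$\phi(s)=\int(t-s)^+\mu_\phi(dt),\qquad U(t)=\int(t-s)^+\nu_U(ds).$$
Put $\phi(0)=\phi(0+)$. Tonelli's theorem applied to $\iint(t-s)^+\mu_\phi(dt)\nu_U(ds)$ gives the standard identity
$$\langle\phi,U\rangle:=\int_0^\infty(-\phi')U'\,ds=\int U\,d\mu_\phi=\int\phi\,d\nu_U .$$
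The last two expressions show that this pairing is additive and nondecreasing in each argument. The first shows that it is measurable when the functions are random. By (6),
$$\langle f^*,U\rangle=\int_0^\infty U(f'(z))\,dz.$$

Fix $\lambda>0$ and an outage-free strategy with finite average powers, and take the envelopes of Lemma 3. All functions in (4) are convex, nonnegative and zero at $0$, so the pairing applies to them.

*Leaves.* If $R_i>0$, then $Q_i>0$ and $\mu_{\phi_i}=Q_i\delta_{R_i/Q_i}$. Hence
$$\langle\phi_i,U_i\rangle=Q_iU_i(R_i/Q_i)=(w_iR_i-\lambda_iP_i)^+.$$
If $R_i=0$, the first and last expressions are both zero.

*Internal nodes.* Let $c\prec v$. We use, in order, that $\phi_c\le\hat\phi_c$, that $\hat\phi_c$ does not depend on $\xi_c$, and that $\bar U_c\le U_v$:
$$\mathbb E\langle\phi_c,U_c\rangle\le\mathbb E\langle\hat\phi_c,U_c\rangle=\mathbb E\langle\hat\phi_c,\bar U_c\rangle\le\mathbb E\langle\hat\phi_c,U_v\rangle .$$
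Summing over $c$ gives $\sum_{c\prec v}\mathbb E\langle\phi_c,U_c\rangle\le\mathbb E\langle\phi_v,U_v\rangle$.

*Root.* We have $\mathbb E\langle\phi_o,U_o\rangle\le\langle f^*,\bar U_o\rangle=D(\lambda)$.

Combining the three steps,
$$w\cdot\mathbb ER\le\lambda\cdot\mathbb EP+D(\lambda).\tag{7}$$

### 4.2 Layered and greedy strategies

A *layered strategy* is a family of measurable functions $a_i(z,\xi_{[i]})\ge0$ such that $\sum_ia_i\le1$ almost everywhere and $a_i=0$ where $G_i=0$. It uses
$$Q_i=\int_0^\infty a_i\,dz,\qquad R_i=\int_0^\infty a_if'\,dz,$$
and we require finite average powers. It is outage-free by Lemma 1, because
$$\sum_i(R_i-sQ_i)^+\le\int_0^\infty\sum_ia_i\,(f'-s)^+dz\le f^*(s).$$

A greedy strategy is layered, with $a_i=\theta_i\mathbf 1\{z<\zeta_i\}$. Indeed, $\theta_i$ depends only on $z$ and $\xi_{[i]}$, we have $\sum_i\theta_i=1$, and $P_i\le w_i/(2\lambda_i)$.

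Evaluate all the functions $U$ at $f'(z)$. The shares are supported on maximizers and $\theta_c$ does not depend on $\xi_c$, so
$$\mathbb E[\theta_vU_v]=\sum_{c\prec v}\mathbb E[\theta_c\bar U_c]=\sum_{c\prec v}\mathbb E[\theta_cU_c].$$
Hence $\bar U_o=\sum_i\mathbb E[\theta_iU_i]=\sum_i\mathbb E[a_iu_i]$. Integrating over $z$, every greedy strategy at $\lambda$ satisfies
$$w\cdot\mathbb ER=\lambda\cdot\mathbb EP+D(\lambda).\tag{8}$$
Together with (7), this proves the first sentence of (b).

### 4.3 Matching the power budget

For $x\in[0,\infty)^N$, let $L(x)$ be the supremum of $w\cdot\mathbb ER$ over layered strategies with $\mathbb EP\le x$. It is finite by (7). It is concave, since layered strategies form a convex set on which rates and powers are linear. So $L$ has a supergradient $\lambda$ at the interior point $\bar P$.

Each $\lambda_i$ is positive, because $L$ is unbounded as $x_i$ alone grows. To see this, choose $\delta>0$ with $\Pr(G_i>\delta)>0$, and let only user $i$ transmit, with $a_i=\mathbf 1\{z<M,\ G_i>\delta\}$ and $M\to\infty$.

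Let $x$ be the average power vector of any greedy strategy at this $\lambda$. By (8),
$$\lambda\cdot x+D(\lambda)\le L(x)\le L(\bar P)+\lambda\cdot(x-\bar P).$$
Thus
$$\lambda\cdot\bar P+D(\lambda)\le L(\bar P)\le C(w,\bar P).$$
With (7), this proves the formula in (a) and shows that $L(\bar P)=C(w,\bar P)$.

### 4.4 Attainment

Let $\mathcal A$ be the set of layered strategies with $\mathbb EP\le\bar P$, viewed in the Hilbert space $L^2(e^{-z}dz\otimes\Pr)^N$. It is bounded and convex. It is also closed: pass to an almost everywhere convergent subsequence and apply Fatou's lemma to the powers. Hence $\mathcal A$ is weakly compact.

The truncated rate $a\mapsto\mathbb E\int_0^Ma_if'\,dz$ is a continuous linear functional. For $a\in\mathcal A$ and $\eta>0$,
$$\mathbb E\int_M^\infty a_if'\,dz\le\eta\bar P_i+\mathbb E\int_M^\infty\Big(f'(z)-\frac\eta{G_i}\Big)^+dz .$$
The last term is finite at $M=0$ by the logarithmic moment assumption, so it tends to zero as $M\to\infty$. The truncated rates therefore converge uniformly on $\mathcal A$, and $a\mapsto\mathbb ER$ is weakly continuous there.

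The image $K$ of $\mathcal A$ is thus compact and convex. It is downward closed in $[0,\infty)^N$, since each $a_i$ can be scaled down. Such a set is determined within the orthant by its support function at positive $w$, which equals $C(w,\bar P)$ by §4.3. Hence
$$K\subseteq\mathcal C(\bar P)\subseteq\{r\ge0:\ w\cdot r\le C(w,\bar P)\ \ \forall w>0\}=K.$$
This completes (a).

### 4.5 An optimal layered strategy is greedy

Let $a\in\mathcal A$ be optimal for $w$, and let $\lambda$ be any minimizer. By (7), $\mathbb EP=\bar P$, and therefore
$$\int_0^\infty\sum_i\mathbb E[a_iu_i]\,dz=D(\lambda).\tag{9}$$

For each $z$, form the envelopes of $A_i=a_i(z,\cdot)$. Lemma 2 gives $\hat A_o\le1$ for almost every $z$. With all $U$ evaluated at $f'(z)$,
$$\begin{gathered}\mathbb E[a_iu_i]\le\mathbb E[A_iU_i],\\ \sum_{c\prec v}\mathbb E[A_cU_c]\le\sum_{c\prec v}\mathbb E[\hat A_cU_c]=\sum_{c\prec v}\mathbb E[\hat A_c\bar U_c]\le\mathbb E[A_vU_v],\\ \mathbb E[A_oU_o]\le\bar U_o .\end{gathered}$$
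By (9), all of these are equalities for almost every $z$. So, almost everywhere:

1. $a_i=0$ where $u_i<0$;
2. $A_c=\hat A_c$ where $U_c>0$;
3. $\hat A_c=0$ where $\bar U_c<U_v$;
4. $A_o=1$ where $U_o>0$.

Put $b_c=\hat A_c/A_v$ wherever $0<A_v<\infty$ and property 3 holds at $v$. Elsewhere, give the whole share to the first maximizing child. These are greedy shares, and $\hat A_c=b_cA_v$ almost everywhere.

Almost surely, $U_c>0$ implies $\bar U_c>0$, and hence $U_v>0$. So on $\{u_i>0\}$, properties 2 and 4 apply along the whole path to $i$ and give $a_i=\theta_i$. In each state, $u_i(z)=0$ for at most one $z$. With property 1, this gives $a_i=\theta_i\mathbf 1\{z<\zeta_i\}$ almost everywhere, which proves (b). ∎

## 5. Two consequences

The first makes the solution explicit for Rayleigh fading with unequal means. Let $e_n(x)=\int_1^\infty e^{-xt}t^{-n}dt$, with $e_n(\infty)=0$.

**Corollary 1.** Assume individual CSI, let $G_i$ be exponential with mean $\gamma_i$, and let $w_1>\dots>w_N$. There are numbers $\kappa_i>0$ and $1=y_0<y_1<\dots<y_N=\infty$ satisfying
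$$\begin{aligned}w_ie_2(\kappa_iy_i)&=w_{i+1}e_2(\kappa_{i+1}y_i)&&(i<N),\\ \gamma_i\kappa_i\bar P_i&=e_2(\kappa_iy_{i-1})-e_2(\kappa_iy_i)&&(i\le N),\end{aligned}$$
such that the following strategy is optimal:
$$Q_i=\min\Big\{\Big(\frac{G_i}{\gamma_i\kappa_i}-y_{i-1}\Big)^+,\ y_i-y_{i-1}\Big\},\qquad R_i=\tfrac12\ln\Big(1+\frac{Q_i}{y_{i-1}}\Big).$$
Its average rates are $\mathbb ER_i=\frac12[e_1(\kappa_iy_{i-1})-e_1(\kappa_iy_i)]$.

Thus each user water-fills with a cap on its received power. Since $1+\sum_{j<i}Q_j\le y_{i-1}$, successive decoding in the fixed order $N,\dots,1$ suffices.

*Proof.* Take $\lambda$ and a greedy strategy from Theorem 1(b). Put $\kappa_i=2\lambda_i/(w_i\gamma_i)$ and $y=1+z$. Using $e_2(x)=e^{-x}-xe_1(x)$, direct integration gives
$$\mathbb E\,u_i(z)^+=\frac{w_ie_2(\kappa_iy)}{2y}.$$
Since $e_2'=-e_1$,
$$-\frac{d\ln e_2(x)}{d\ln x}=\frac{m(x)}{1-m(x)},\qquad m(x)=xe^xe_1(x)=\int_0^\infty\frac{x\,e^{-t}}{x+t}\,dt.\tag{10}$$
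The function $m$ is strictly increasing, with values in $(0,1)$.

Let $i<j$. If $\kappa_i\le\kappa_j$, user $i$ would beat user $j$ at every level, contradicting $\mathbb EP_j=\bar P_j>0$. So $\kappa_i>\kappa_j$. By (10), $e_2(\kappa_iy)/e_2(\kappa_jy)$ is then strictly decreasing in $y$.

The users therefore win consecutive intervals $(y_{i-1},y_i)$ in order of index. Each interval has positive length because $\bar P_i>0$. Continuity at $y_i$ gives the first equations, and (5) gives the strategy. Finally, user $i$ occupies a level $y$ in its interval exactly when $G_i>\gamma_i\kappa_iy$, so
$$\mathbb EP_i=\frac1{\gamma_i}\int_{y_{i-1}}^{y_i}e_1(\kappa_iy)\,dy,\qquad \mathbb ER_i=\int_{y_{i-1}}^{y_i}\frac{e^{-\kappa_iy}}{2y}\,dy.$$
These give the remaining formulas. ∎

**Corollary 2.** For independent gains and any $N$, the regions for sequential and full CSI satisfy
$$\mathcal C_{\rm seq}(\bar P)\supseteq\tfrac12\,\mathcal C_{\rm full}(2\bar P).$$

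*Proof.* For sequential CSI, (4) is the backward induction for optimally stopping the sequence $U_1(s),\dots,U_N(s)$. The prophet inequality of Krengel, Sucheston and Garling [7] states that, for independent nonnegative integrable variables, the optimal stopping value is at least half the expected maximum. Thus $D_{\rm seq}\ge\frac12D_{\rm full}$. Theorem 1 gives $C_{\rm seq}(w,\bar P)\ge\frac12C_{\rm full}(w,2\bar P)$ for all $w$, and hence the inclusion. ∎

In contrast, individual CSI can lose a factor of order $N$: compare the empty and complete graphs in Theorem 3.

## 6. Proof of Theorem 2

By induction and dominated convergence, every $T_v$ and $\bar T_v$ is bounded by $\max_iw_i$ and tends to zero at infinity. Each $q_c$ is therefore finite, nonincreasing and right-continuous on $(0,\infty)$, and
$$\{z:T_v(z)>t\}=\Big[0,\ \sum_{c\prec v}q_c(t)\Big)\qquad(t>0).\tag{11}$$

**Converse.** For $\phi\in\Phi$, let $\rho_\phi(q)=\inf_{s>0}[\phi(s)+sq]$. This function is concave and nondecreasing, with $0\le\rho_\phi(q)\le q/2$. For nonincreasing $T\ge0$, put
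$$J(\phi,T)=\int_0^\infty\rho_\phi'(z)T(z)\,dz=\int_0^\infty\rho_\phi\big(|\{T>t\}|\big)\,dt .$$
The first form is linear in $T$, and the second is nondecreasing in $\phi$.

Take the envelopes of Lemma 3. At a leaf, $J(\phi_i,T_i)=w_i\rho_{\phi_i}(Q_i)\ge w_iR_i$.

At an internal node, a sum of infima is at most the infimum of the sum, so
$$\sum_{c\prec v}\rho_{\hat\phi_c}(q_c(t))\le\rho_{\phi_v}\Big(\sum_{c\prec v}q_c(t)\Big).$$
With (11), this gives
$$\sum_{c\prec v}\mathbb EJ(\phi_c,T_c)\le\sum_{c\prec v}\mathbb EJ(\hat\phi_c,\bar T_c)\le\mathbb EJ(\phi_v,T_v).$$
Since $\phi_o\le f^*$ and $\rho_{f^*}=f$, we conclude that $w\cdot\mathbb ER\le J(f^*,\bar T_o)=\int f'\bar T_o$.

**Achievability.** Fix an internal node $v$ and a value of $\xi_{[v]}$, and number the children of $v$. Order the pairs $(c,z)$ with $\bar T_c(z)>0$ by decreasing $\bar T_c(z)$, then by increasing $c$, then by increasing $z$. The total Lebesgue measure of the predecessors of $(c,z)$ is
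$$\pi_c(z)=z+\sum_{c'<c}|\{\bar T_{c'}\ge\bar T_c(z)\}|+\sum_{c'>c}|\{\bar T_{c'}>\bar T_c(z)\}|.$$

For $t>0$, the pairs with $\bar T_c(z)>t$ form an initial segment of this order, of finite measure $m=\sum_cq_c(t)$. If $m>0$, draw $k+1$ independent uniform points from the segment. They are almost surely distinct, so the first point comes last in the order with probability $1/(k+1)$. This probability is also the $k$th moment of $\pi/m$. Hence $\pi/m$ is uniform on $[0,1]$. By (11), for every measurable $h\ge0$,
$$\sum_{c\prec v}\int_{\{\bar T_c>t\}}h(\pi_c(z))\,dz=\int_{\{T_v>t\}}h(z)\,dz.\tag{12}$$

Define, from the root downward,
$$\sigma_o=f',\qquad\sigma_c(z)=\begin{cases}\sigma_v(\pi_c(z)),&\bar T_c(z)>0,\\0,&\text{otherwise,}\end{cases}\qquad R_i=\int_0^{Q_i}\sigma_i(z)\,dz.\tag{13}$$
The function $\sigma_c$ depends only on $\xi_{[v]}$, so user $i$ can compute $R_i$.

Take $h=(\sigma_v-s)^+$ in (12) and let $t\downarrow0$. This gives $\sum_c\int(\sigma_c-s)^+\le\int(\sigma_v-s)^+$. Therefore
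$$\sum_i(R_i-sQ_i)^+\le\sum_i\int(\sigma_i-s)^+\le f^*(s),$$
and the rates are outage-free by Lemma 1.

Now take $h=\sigma_v$ in (12) and integrate over $t$. This gives $\sum_c\int\sigma_c\bar T_c=\int\sigma_vT_v$. Since $\sigma_c$ does not depend on $\xi_c$,
$$\sum_{c\prec v}\mathbb E\int\sigma_cT_c=\mathbb E\int\sigma_vT_v.$$
At a leaf, $\int\sigma_iT_i=w_iR_i$. Summing up the tree gives $w\cdot\mathbb ER=\int f'\bar T_o$. ∎

## 7. Beyond hierarchical CSI

### 7.1 Proof of Theorem 3

By linear programming duality, $\chi_f=\chi_f(\Gamma)$ is the maximum of $\sum_ix_i$ over $x\ge0$ such that $\sum_{i\in I}x_i\le1$ for every independent set $I$.

Call user $i$ *on* if $G_i=N$. Let $F_i$ be the event that $i$ is on and all its neighbours are off. This event is a single value of user $i$'s observation, and $p/2\le\Pr(F_i)\le p$.

*Lower bound.* Take an optimal $x$, and let $R_i=x_if(N)\mathbf 1_{F_i}$. The users with positive rate are on and form an independent set. Their total rate is thus at most $f(N)$, so (1) holds in every state. Hence $C_{\rm fix}\ge\frac12pf(N)\chi_f$.

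*Middle inequality.* Switching off when $G_i=0$ changes no received power and reduces the average power to $p$. So $C_{\rm fix}\le C_{\rm pc}$.

*Upper bound.* On $F_i$, user $i$ uses a constant rate $r_i$ and a constant power, which is at most $2$. For an independent set $I$, the state in which exactly $I$ is on has positive probability and lies in $F_i$ for every $i\in I$. Hence
$$\sum_{i\in I}r_i\le f(2N^2)\le3f(N).$$
It follows that $\sum_ir_i\le3f(N)\chi_f$. The events $F_i$ therefore contribute at most $3pf(N)\chi_f$ to the sum-rate.

The event that $i$ and at least one neighbour are on has probability $\beta\le Np^2$. By Jensen's inequality, user $i$'s contribution on this event is at most
$$\beta f(Np/\beta)\le Np^2f(1/p),$$
since the left side increases with $\beta$. These contributions total at most $N^2p^2f(N^2)\le2pf(N)$. Users that are off have rate zero, and $\chi_f\ge1$. Thus $C_{\rm pc}\le5pf(N)\chi_f$.

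*Hardness.* The chromatic number satisfies $\chi_f\le\chi\le(1+\ln N)\chi_f$ (Lovász [8]). An $N^{1-\varepsilon}$-approximation of either capacity would therefore approximate $\chi$ within $O(N^{1-\varepsilon}\ln N)$. But approximating $\chi$ within $N^{1-\delta}$ is NP-hard for every $\delta>0$ (Zuckerman [9]). ∎

### 7.2 Layering can fail with three users

Layered strategies are outage-free under any CSI pattern, but they need not be optimal without the hierarchy.

Let $G_1,G_2$ be independent fair bits, and let $G_3=1$. Users 1 and 2 know only their own gains, while user 3 knows all three. Take $w=(1,1,1)$, fix $0<y<x$, and set $\lambda=(f'(x),f'(x),f'(y))$. Put
$$\alpha(z)=(f'(z)-f'(x))^+,\qquad\beta(z)=(f'(z)-f'(y))^+\le\alpha(z).$$

Users 1 and 2 can be on together, so every layered strategy has $\mathbb E(a_1+a_2)\le\frac12$. Also $\mathbb E\sum_ia_i\le1$. Hence $\sum_i\mathbb E[a_iu_i]\le(\alpha+\beta)/2$. Equality holds for
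$$a_i=\tfrac12G_i\mathbf 1\{z<x\}\quad(i=1,2),\qquad a_3=\Big(1-\frac{G_1+G_2}2\Big)\mathbf 1\{z<y\}.$$
This strategy therefore has the largest sum-rate among layered strategies with its average powers.

In the state $G=(1,0,1)$, it has $Q=(x/2,0,y/2)$ and $R=(f(x)/2,0,f(y)/2)$. By strict concavity of $f$, every constraint in (1) that contains user 3 is strict. User 3 recognizes this state and can raise its rate with no extra power. So layered strategies are strictly suboptimal here.

## References

[1] S. Sreekumar, B. K. Dey and S. R. B. Pillai, "Distributed rate adaptation and power control in fading multiple access channels," arXiv:1409.4489.

[2] D. N. C. Tse and S. V. Hanly, "Multiaccess fading channels, Part I: Polymatroid structure, optimal resource allocation and throughput capacities," *IEEE Trans. Inf. Theory* 44 (1998), 2796–2815.

[3] C.-S. Hwang, M. Malkin, A. El Gamal and J. M. Cioffi, "Multiple-access channels with distributed channel state information," *Proc. IEEE ISIT* (2007), 1561–1565.

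[4] S. R. B. Pillai, B. K. Dey, Y. Deshpande and K. Iyer, "Power controlled adaptive sum-capacity of fading MACs with distributed CSI," arXiv:1208.4777.

[5] "On fading MAC channels with asymmetric CSI," IEEE conference paper (2013).

[6] S. Kapoor, S. Sreekumar and S. R. B. Pillai, "Distributed scheduling in multiple access with bursty arrivals under a maximum delay constraint," arXiv:1602.00883.

[7] U. Krengel and L. Sucheston, "On semiamarts, amarts, and processes with finite value," in *Probability on Banach Spaces*, Dekker (1978), 197–266.

[8] L. Lovász, "On the ratio of optimal integral and fractional covers," *Discrete Math.* 13 (1975), 383–390.

[9] D. Zuckerman, "Linear degree extractors and the inapproximability of Max Clique and Chromatic Number," *Theory of Computing* 3 (2007), 103–128.
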